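\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\VB}{VB}
\DeclareMathOperator{\Av}{Av}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Deperfection over a Banach base]{Deperfection of $(\varphi,\Gamma)$-modules over relatively discrete algebras with a Banach base}
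\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikami proved that $(\varphi,\Gamma)$-modules descend from perfect to imperfect period rings when the coefficient ring is Banach, or is relatively discrete and finitely generated over an affinoid $\Qp$-algebra. We extend this theorem to affinoid algebras over any non-archimedean extension $L$ of $\Qp$, and to the base change of such coefficient rings to any uniform Banach $L$-algebra, for instance a perfectoid one. We also show that the theorem is false for relatively discrete algebras over general Banach algebras. It fails for a localization $R[1/f]$ of a perfectoid algebra, and for a polynomial ring $R[T]$. Over the latter ring, the classification of modules of rank $1$ by characters fails as well.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Background}
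Fix a finite extension $K/\Qp$. The $G_K$-equivariant vector bundles on the Fargues--Fontaine curve can be described using any of four families of period rings
$$B_K^I\subset B_{K,\infty}^I\subset \tilde{B}_{K_\infty}^I\subset \tilde{B}_{\bar K}^I,$$
indexed by closed intervals $I$. The first is the ring of functions on an annulus, and the last two are the perfect period rings. Descent from right to left is called \textit{deperfection}. It goes back to Cherbonnier--Colmez \cite{CC98}. Berger--Colmez \cite{BC08} carried it out in families, and Berger \cite{Ber16} and Porat \cite{Por24} interpreted it through locally analytic vectors.

The categorical $p$-adic local Langlands correspondence \cite{EGH23,RJRC23} calls for families over rings such as $\Qp[T^{\pm1}]$, which are not Banach. For this purpose Mikami \cite{Mik24} introduced, for every non-archimedean field $L$, the \textit{algebraic-affinoid $L_\square$-algebras}. These are the solid algebras that are relatively discrete and finitely generated over an affinoid $L$-algebra. Tensoring the period rings with a solid $\Qp$-algebra $A$ leads to four categories:
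\begin{enumerate}
\item $(\varphi,G_K)$-modules over $\tilde B_{\bar K,A}$,
\item $(\varphi,\Gamma_K)$-modules over $\tilde B_{K_\infty,A}$,
\item $(\varphi,\Gamma_K)$-modules over $B_{K,\infty,A}$,
\item $(\varphi,\Gamma_K)$-modules over $B_{K,A}$.
\end{enumerate}
They are related by base change functors $(4)\to(3)\to(2)\to(1)$.

\begin{theorem}[{\cite[Theorems 3.12 and 3.35]{Mik24}}]\label{thm:mikami}
These functors are equivalences if $A$ is a Banach $\Qp$-algebra or an algebraic-affinoid $\mathbb{Q}_{p,\square}$-algebra.
\end{theorem}

The sequel \cite{Mik26} stays within this range of coefficients. The decompletion theorem of Ansch\"utz--Le Bras--Rodr\'{\i}guez Camargo--Scholze \cite{ALBRCS26} concerns spaces built from Gelfand rings, which are bounded, so it does not cover polynomial rings. As far as we know, even the case $A=\Cp[T]$ has not been treated. The proof in \cite{Mik24} uses that $\tilde B^I_{K_\infty}\otimes R_0$ is noetherian for an affinoid $\Qp$-algebra $R_0$, whereas $\tilde B^I_{K_\infty}\otimes\Cp$ is not noetherian.

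\begin{question}\label{ques}
Does Theorem \ref{thm:mikami} hold for algebraic-affinoid algebras over every non-archimedean field $L/\Qp$? Does it hold for relatively discrete algebras over every Banach $\Qp$-algebra?
\end{question}

We show that the first answer is yes and the second is no.

\subsection{Statements of the main results}

\subsubsection*{Deperfection}
We call a Banach $L$-algebra \textit{residually affinoid} if its elements are separated by continuous $L$-algebra homomorphisms to affinoid algebras over complete extensions of $L$. A Banach algebra whose spectral seminorm is a norm embeds into the product of its completed residue fields. Hence uniform Banach algebras, and in particular perfectoid algebras, are residually affinoid.

Over non-noetherian coefficients, we ask the terms of a $(\varphi,\Gamma)$-module to be \textit{vector bundles}, that is, dualizable objects of the abelian category of solid modules. In the cases of Theorem \ref{thm:mikami} this gives the same categories as finite projective modules do.

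\begin{theorem}[Theorem \ref{thm:main}, Proposition \ref{prop:formal}]\label{thm:A}
Let $L$ be a complete non-archimedean extension of $\Qp$, let $A_0$ be an algebraic-affinoid $L_\square$-algebra, and let $R$ be a residually affinoid Banach $L$-algebra. For
$$A=R\otimes_L A_0,$$
the functors $(4)\to(3)\to(2)\to(1)$ are equivalences. The same holds for every filtered colimit of algebras each of which is Banach or of this form.
\end{theorem}

For example, one may take $A=R[T_1^{\pm1},\dots,T_n^{\pm1}]$ with $R$ perfectoid. When $R=L$, no change of definition is involved.

\begin{corollary}[Corollary \ref{cor:field}]
Theorem \ref{thm:mikami} holds, with finite projective modules, for every relatively discrete algebra over an affinoid $L$-algebra, for every $L$.
\end{corollary}

Here is the idea of the proof. As in \cite{Mik24}, we embed $A$ into a Banach algebra $A'$. A module $M$ over $\tilde B^I_{K_\infty,A}$ is then a union of closed $\Gamma_K$-stable submodules $W_d$ of $M\otimes_AA'$, and the latter module descends. We show that each $W_d$ descends with it. To do so, we cut out $W_d$ by conditions at Gauss points of the annulus, one for each affinoid specialization of $R$. At such a point the perfect period ring becomes a field, so noetherianity is restored and the Tate--Sen method applies to a finite set of generators, much as in \cite{Mik24}. Infinitely many specializations may be needed, so the level of descent has to be uniform. This is provided by Lemma \ref{lem:level}, which is modelled on the Frobenius antecedents of Christol--Dwork \cite{CD94}.

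\subsubsection*{Counterexamples}
In Theorem \ref{thm:A}, the algebraic part $A_0$ is defined over an affinoid algebra, and $R$ is residually affinoid. Neither condition can be omitted.

\begin{theorem}[Theorems \ref{thm:loc} and \ref{thm:poly}]\label{thm:B}
The following hold for every $K$, whether one uses finite projective modules or vector bundles.
\begin{itemize}
\item[(a)] There are a perfectoid $\Cp$-algebra $R$ and $f\in R$ such that $(3)\to(1)$ is not an equivalence for $A=R[1/f]$.
\item[(b)] There is a Banach $\Cp$-algebra $R$ such that, for $A=R[T]$, some free object of rank $1$ of $(2)$ does not come from $(3)$.
\end{itemize}
\end{theorem}

For $K=\Qp$, the module in (b) is not of character type. Thus the classification in rank $1$ proved in \cite{Mik24,Mik26} does not extend to all relatively discrete algebras over Banach algebras either. The example rests on the fact that the orbits of $\varphi$ and $\Gamma_K$ on a perfectoid annulus are Zariski closed. This is akin to the non-injectivity of the $p$-adic Fourier transform studied by Fresnel--de Mathan \cite{FdM78}.

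\begin{remark}
Two points remain open. We do not know whether Theorem \ref{thm:mikami} holds for relatively discrete algebras over every noetherian Banach algebra. For general $R$ in Theorem \ref{thm:A}, we do not know whether the deperfection of a finite projective module is finitely generated.
\end{remark}

\subsection{Outline of the paper}
In Section 1, we prove that $(4)\to(3)$ and $(2)\to(1)$ are equivalences for all nuclear $A$. Section 2 studies closed $\Gamma_K$-stable submodules. We prove Theorem \ref{thm:A} in Section 3 and Theorem \ref{thm:B} in Section 4.

\subsection{Convention}
\begin{itemize}
\item Solid modules and algebras are static and defined over $\Qp$. Analytic ring structures are induced from $\Z_\square$. Tensor products are solid and non-derived, and $\otimes$ means $\otimes_{\Qp}$.
\item We view Banach spaces as solid modules. They are flat, their solid tensor product is the completed one, and short exact sequences of Banach spaces stay exact \cite[Section 3]{RJRC22}. The same is true over $L$. Indeed, a Banach $L$-space is the filtered union of its closed subspaces of countable type, also as a condensed module, and these have the form $L\otimes V$ with $V$ a Banach $\Qp$-space.
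\item A solid module $M$ is \textit{nuclear} if $C(Z,\Qp)\otimes M\cong C(Z,M)$ for all profinite sets $Z$. This class contains the Banach spaces. It is stable under filtered colimits, direct summands, and tensor products with Banach spaces.
\item Group actions are continuous, that is, they are actions of condensed groups.
\end{itemize}

\subsection{Notation}
We put $K_\infty=K(\zeta_{p^\infty})$, $H_K=\Gal(\bar K/K_\infty)$ and $\Gamma=\Gamma_K=\Gal(K_\infty/K)$. We regard $\Gamma$ as an open subgroup of $\Zp^\times$. The period rings, including $B^I_{K,n}=\varphi^{-n}(B_K^{I/p^n})$ and $B^I_{K,\infty}=\varinjlim_n B^I_{K,n}$, are those of \cite[Section 3]{Mik24}. A subscript $A$ stands for $-\otimes A$. An \textit{interval} is always of the form $[p^{-k},p^{-l}]$ with integers $k\geq l$, where $l$ is sufficiently large in terms of $K$.

\section{Preliminaries on vector bundles}

\subsection{Vector bundles over solid algebras}

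\begin{definition}
A \textit{vector bundle} over a solid algebra $S$ is a dualizable object of the abelian category of solid $S$-modules. If a profinite group $G$ acts on $S$, then $\VB^G(S)$ denotes the category of vector bundles with a semilinear $G$-action.
\end{definition}

\begin{lemma}\label{lem:vb}
Let $S$ be a solid algebra.
\begin{enumerate}
\item A vector bundle over $S$ is flat, compact and projective. If $S$ is nuclear, then it is a direct summand of $S\otimes V$ for a Banach $\Qp$-space $V$.
\item If $S$ is Banach, or relatively discrete over an affinoid algebra over a non-archimedean field, then vector bundles over $S$ are finite projective.
\item Vector bundles satisfy descent along faithfully flat morphisms $S\to S'$. In particular, an $S$-module $M$ is a vector bundle if $S'\otimes_SM$ is.
\item For a $G$-equivariant filtered colimit $S=\varinjlim S_i$, we have $\VB^G(S)=\varinjlim\VB^G(S_i)$.
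\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functor $M\otimes_S-=\underline{\Hom}_S(M^\vee,-)$ is exact, and $\Hom_S(M,-)=(M^\vee\otimes_S-)(\ast)$ preserves colimits. This proves the first claim. In particular, $M^\vee$ is a summand of $S_\square[Z]$ for an extremally disconnected set $Z$. Hence $M$ is a summand of $C(Z,S)$, which is $S\otimes C(Z,\Qp)$ when $S$ is nuclear.

(2) By (1), $M$ is dualizable in the derived category, with static dual. In the Banach case, such an object is finite projective by \cite[Example 1.19 (2), Lemma 1.11]{Mik24}. In the other case this is \cite[Theorem 1.30]{Mik24}, which applies to relatively discrete algebras over any Jacobson--Tate ring.

(3) Base change to $S'$ is exact and conservative. By Beck's theorem it gives a symmetric monoidal equivalence between $S$-modules and descent data. A descent datum on a vector bundle induces one on its dual, and is therefore dualizable.

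(4) The category of finitely presented $S$-modules is the colimit of the corresponding categories for the $S_i$, compatibly with tensor products. A duality datum consists of finitely many morphisms between finitely presented modules, subject to finitely many identities. The same is true of an action $S^t_\square[G]\otimes_SM\to M$ of the twisted group ring. Both therefore descend to some $S_i$, as do equivariant morphisms.
\end{proof}

\subsection{$(\varphi,\Gamma)$-modules over nuclear algebras}
Let $A$ be a nuclear solid algebra. Let $S=\{S^I\}$ be one of $\tilde B_{\bar K,A}$, $\tilde B_{K_\infty,A}$, $B_{K,\infty,A}$, $B_{K,A}$. Put $G=G_K$ in the first case and $G=\Gamma$ in the others.

\begin{definition}
A \textit{$(\varphi,G)$-module over $S$} is a family of objects $M^I\in\VB^G(S^I)$, for all $I\subset(0,t]$ and some $t>0$, with compatible equivariant isomorphisms $M^I\otimes_{S^I}S^{I'}\cong M^{I'}$ for $I'\subset I$ and $\Phi\colon\varphi^*M^I\cong M^{I/p}$. Morphisms are compatible families of morphisms, defined and compared after shrinking $t$.
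\end{definition}

With finite projective modules in place of vector bundles, these are the categories of \cite{Mik24}; see \cite[Remarks 3.10 and 3.32]{Mik24}.

\begin{proposition}\label{prop:outer}
The functors $(2)\to(1)$ and $(4)\to(3)$ are equivalences for every nuclear solid algebra $A$.
\end{proposition}
\begin{proof}
Put $S=\tilde B^I_{K_\infty,A}$ and $S'=\tilde B^I_{\bar K,A}$. Tensoring \cite[Propositions 3.13 and 3.14]{Mik24} with $A$, we get $S'\cong S\otimes V$ for a non-zero Banach space $V$, and $S'\otimes_SS'\cong C(H_K,\Qp)\otimes S'$. So $S\to S'$ is faithfully flat. Vector bundles over $S'$ are nuclear by Lemma \ref{lem:vb} (1), so a semilinear $H_K$-action on one of them is the same as a descent datum. By Lemma \ref{lem:vb} (3), taking $H_K$-invariants is quasi-inverse to $(2)\to(1)$.

Next, let $S$ be $B_{K,A}$ or $B_{K,\infty,A}$. Put $J_i=[p^{-i-1},p^{-i}]$ and $O_i=[p^{-i},p^{-i}]$. Recall that $B^I_{K,\infty}$ is free over $B_K^I$, with a basis independent of $I$. For a $(\varphi,\Gamma)$-module $M$ over $S$ and $I=[p^{-k},p^{-l}]$ with $k>l$, we have
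\begin{equation}\label{eq:cech}
M^I=\Ker\Big(\bigoplus_{l\leq i<k}M^{J_i}\to\bigoplus_{l<i<k}M^{O_i}\Big).
\end{equation}
Indeed, for $B_K$ this comes from a split short exact sequence of Banach $\Qp$-spaces, and $M^I$ is flat over $B^I_{K,A}$.

Let $\mathcal{C}_l(S)$ be the category of $N\in\VB^\Gamma(S^{J_l})$ with an equivariant isomorphism $\varphi^*(N|_{O_l})\cong N|_{O_{l+1}}$. Let $\mathcal{C}(S)$ be the colimit of the $\mathcal{C}_l(S)$ along $\varphi^*$. By \eqref{eq:cech}, the functor $M\mapsto M^{J_l}$ to $\mathcal{C}(S)$ is fully faithful. Since $B^I_{K,\infty}=\varinjlim_\varphi B_K^{I/p^n}$, Lemma \ref{lem:vb} (4) gives $\mathcal{C}(B_{K,A})\simeq\mathcal{C}(B_{K,\infty,A})$. Hence $(4)\to(3)$ is fully faithful.

Given an object $M$ of (3), this equivalence provides compatible descents $N^{J_i}$ and $N^{O_i}$ for $i\gg0$. Define $N^I$ by the formula \eqref{eq:cech}. By flatness, $N^I\otimes_{B_K^I}B^I_{K,\infty}=M^I$, so $N^I$ is a vector bundle. The restriction and Frobenius morphisms of $N$ are isomorphisms, since they are so after this faithfully flat base change.
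\end{proof}

\begin{definition}
A nuclear solid algebra $A$ \textit{admits deperfection} if, for every interval $I$, the functor $\VB^\Gamma(B^I_{K,\infty,A})\to\VB^\Gamma(\tilde B^I_{K_\infty,A})$ is an equivalence.
\end{definition}

\begin{proposition}\label{prop:formal}
Banach algebras admit deperfection, and this property is stable under filtered colimits. If $A$ admits deperfection, then $(4)\to(3)\to(2)\to(1)$ are equivalences.
\end{proposition}
\begin{proof}
For Banach algebras, the vector bundles in question are finite projective by Lemma \ref{lem:vb} (2) and (4). Taking locally analytic vectors is then a quasi-inverse by \cite[Theorem 3.37]{Mik24}. Filtered colimits are handled by Lemma \ref{lem:vb} (4). The restriction and Frobenius isomorphisms are equivariant, so deperfection on each interval makes $(3)\to(2)$ an equivalence. Now apply Proposition \ref{prop:outer}.
\end{proof}

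\section{Closed submodules over perfect period rings}

Fix an interval $I$. We write $B$, $B_n$, $B_\infty$ and $\tilde B$ for the rings $B^I_{\Qp}$, $B^I_{\Qp,n}$, $B^I_{\Qp,\infty}$ and $\tilde B^I_{\Qp(\zeta_{p^\infty})}$. Let $\varepsilon=(\zeta_{p^n})_n$, and put $q=[\varepsilon]$, $\varpi=q-1$ and $\Sigma=\Z[1/p]\cap[0,1)$.

We use the following standard description (see \cite[Example 3.19, Remark 3.20, Example 3.38]{Mik24}). The ring $B$ is the ring of functions on an annulus $\rho\leq|\varpi|\leq\rho'$, where $|p|^{p/(p-1)}<\rho\leq\rho'<1$. We give it the supremum norm. We have $\gamma(q^r)=q^{\gamma r}$ for $\gamma\in\Gamma$, and
$$B_n=\bigoplus_{r\in\Sigma,\ p^nr\in\Z}Bq^r,\qquad \tilde B=\hat{\bigoplus_{r\in\Sigma}}Bq^r.$$
The ring $B^I_K$ is finite free over $B$, and $B^I_{K,n}=B_n\otimes_BB_K^I$ and $\tilde B^I_{K_\infty}=\tilde B\otimes_BB_K^I$.

Write $\gamma(\varpi)=(1+h_\gamma)\varpi$. Then $1+h_\gamma\in\Zp[[\varpi]]^\times$, and $\|h_\gamma\|\to0$ as $\gamma\to1$. For any complete extension $L/\Qp$ and any Gauss norm $|\cdot|$ on $B\otimes L$, expanding in powers of $\varpi$ gives
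\begin{equation}\label{eq:gauss}
|\gamma b|=|b|,\qquad|\gamma b-b|\leq\|h_\gamma\|\,|b|\qquad(b\in B\otimes L).
\end{equation}
For $m\geq2$, put $\gamma_m=(1+p^2)^{p^{m-2}}$. Thus $\gamma_m=1+p^mu_m$ with $u_m\equiv1\bmod p$.

\subsection{Modules of finite level}

\begin{definition}
Let $P$ be a Banach $B$-module, normed so that $\|bv\|\leq\|b\|\|v\|$, with an isometric semilinear $\Gamma$-action. We say that $P$ has \textit{level $\leq n$} if $\gamma_n\in\Gamma$ and the operator $\gamma_n-1$ on $P$ has norm $<\rho$. We say that $P$ has \textit{finite level} if this holds for some $n$.
\end{definition}

Such a module has level $\leq m$ for all $m\geq n$. We put $P_m=B_m\otimes_BP$ for $m\leq\infty$, and we give $\tilde P=\tilde B\otimes_BP=\hat\bigoplus_{r}Pq^r$ the supremum norm. The action of $\Gamma$ on $\tilde P$ is isometric. It preserves the \textit{$k$-th layer} $\bigoplus_{v_p(r)=-k}Pq^r$ for each $k\geq1$. The projection $\pi_m\colon\tilde P\to P_m$ is $B_m$-linear, equivariant, and of norm $\leq1$.

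We also have
$$\tilde P=\hat{\bigoplus_{r\in\Sigma,\ r<p^{-n}}}P_nq^r.$$
A closed $\tilde B$-submodule $W\subset\tilde P$ is \textit{$n$-homogeneous} if it is stable under all the coordinate maps $\tilde P\to P_n$ of this decomposition. This is equivalent to $W=\tilde B\otimes_{B_n}(W\cap P_n)$. The property is stable under arbitrary intersections, and under preimages along maps $\tilde P\to\tilde{P'}$ induced by continuous $B$-linear maps $P\to P'$.

\begin{lemma}\label{lem:level}
Let $P$ have level $\leq n$.
\begin{enumerate}
\item For $m\geq n$, the operator $\gamma_m-1$ is invertible on $\Ker\pi_m$, and its inverse has norm $\leq\rho^{-1}$.
\item Let $W\subset\tilde P$ be a closed $\Gamma$-stable $\tilde B$-submodule in which $W\cap P_\infty$ is dense. Then $W$ is $n$-homogeneous.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k>n$, put $\Theta_k=\varpi^{-1}(\gamma_k-1)$. If $r\in\Sigma$ and $i=p^kr$ is an integer, then
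$$\Theta_k(vq^r)=\Big(\frac{q^{iu_k}-1}{q-1}\,v+q^{iu_k}\varpi^{-1}(\gamma_kv-v)\Big)q^r\qquad(v\in P).$$
The fraction lies in $i+(p,\varpi)\Z[\varpi]$, and $\|\varpi^{-1}\|=\rho^{-1}$. Hence $\Theta_k$ preserves $Pq^r$, and
\begin{equation}\label{eq:theta}
\|\Theta_k-i\|<1\quad\text{on }Pq^r.
\end{equation}

(1) On the $k$-th layer $i$ is prime to $p$, so $\Theta_k$ is a bijective isometry there. Thus $\gamma_k-1$ has an inverse of norm $\leq\rho^{-1}$ on this layer. For $k>m$, the same follows for $\gamma_m-1$, which divides $\gamma_k-1$ in $\Z[\gamma_m]$. Finally, $\Ker\pi_m$ is the completed sum of the layers with $k>m$.

(2) By \eqref{eq:theta}, the operators $\Theta_k^{p^j}$ converge on $P_k$ as $j\to\infty$. The limit acts on $Pq^r$ by the Teichm\"uller lift of $i\bmod p$, so its eigenspaces are the $P_{k-1}q^{a/p^k}$ for $0\leq a<p$. The subspace $W\cap P_k$ is closed and $\Theta_k$-stable, so it is the sum of its intersections with these eigenspaces. Since $q^{a/p^k}$ is a unit, we get
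$$W\cap P_k=\bigoplus_{0\leq a<p}(W\cap P_{k-1})q^{a/p^k}.$$
By induction, $W\cap P_\infty=\bigoplus_{r<p^{-n}}(W\cap P_n)q^r$. Now take closures.
\end{proof}

The next lemma is the Tate--Sen iteration \cite{Sen80,BC08}. As in \cite[Corollary 1.53]{Mik24}, we lift the action to a set of generators rather than to a basis.

\begin{lemma}\label{lem:TS}
Let $D$ be a Banach $B$-algebra of finite level, on which $\Gamma$ acts by ring automorphisms. Let $P$ be a Banach $D$-module of finite level with a $D$-semilinear action. Let $W\subset\tilde P$ be a closed, $\Gamma$-stable and finitely generated $\tilde D$-submodule. Then $W\cap P_\infty$ is dense in $W$.
\end{lemma}
\begin{proof}
Choose $c\geq1$ with $\|dx\|\leq c\|d\|\|x\|$ for $d\in\tilde D$ and $x\in\tilde P$. Let $v$ be a row of $s$ generators of $W$. By the open mapping theorem, for $m\gg0$ and $\gamma=\gamma_m$ we have $\gamma(v)=v(1+Y)$ with $Y\in M_s(\tilde D)$ and $c\|Y\|<\rho$. We may assume that $D$ and $P$ have level $\leq m$.

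Consider the matrices $Z\in M_s(\tilde D)$ with $\pi_m(Z)=0$ and $\|Z\|\leq\|Y\|/\rho$. Put $Y_Z=Y+Y\gamma(Z)$. By Lemma \ref{lem:level} (1), the formula
$$Z\mapsto(\gamma-1)^{-1}\big(Z\,\pi_m(Y_Z)-(1-\pi_m)(Y_Z)\big)$$
defines a self-map of this set with Lipschitz constant at most $\|Y\|/\rho<1$. Its fixed point $Z$ satisfies
$$(1+Y)\,\gamma(1+Z)=(1+Z)(1+Y'),\qquad Y'=\pi_m(Y_Z)\in M_s(D_m).$$
Hence $w=v(1+Z)$ is a row of generators with $(\gamma-1)w=wY'$.

The row $w'=(1-\pi_m)w$ satisfies the same equation. Lemma \ref{lem:level} (1) then gives $\rho\|w'\|\leq c\|Y\|\|w'\|$, so $w'=0$. Thus $W$ is generated by elements of $P_m$. Since $D_\infty$ is dense in $\tilde D$, the lemma follows.
\end{proof}

\subsection{Gauss points}
For a complete extension $L/\Qp$, let $E_L$ be the completion of $L(\varpi)$ for the Gauss norm with $|\varpi|=\rho$. It is also the completed fraction field of $B\otimes L$ for this norm, so $\Gamma$ acts on it.

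\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item There is $n$ such that $E_L$ has level $\leq n$ for all $L$.
\item The Banach ring $\tilde E_L=\tilde B\otimes_BE_L$ is a non-archimedean field, up to equivalence of norms.
\item For every Banach $L$-space $V$, the map $\tilde B\otimes V\to\tilde E_L\otimes_LV$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
The estimates \eqref{eq:gauss} pass to fractions and to the completion, which gives (1). The map $B\otimes L\to E_L$ is injective, hence so is $\tilde B\otimes L\to\tilde E_L$. This gives (3), because $V$ is flat over $L$.

For (2), put $\varpi_k=q^{1/p^k}-1$, and give $L(\varpi_n)$ the Gauss norm with $|\varpi_n|=\rho^{1/p^n}$. We have $\varpi_{k-1}=(1+\varpi_k)^p-1$ and $\rho^{1/p^k}>|p|^{1/(p-1)}$ for $k\geq1$. Descending induction on $k$ gives $|\varpi-\varpi_n^{p^n}|<\rho$. Hence the monomials $\varpi^j\varpi_n^i$, for $j\geq0$ and $0\leq i<p^n$, are orthogonal over $L$.

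It follows that $B_n\otimes_BE_L$ is the completion of $L(\varpi_n)$. This is a valued field extension of $E_L$ with orthogonal basis $(\varpi_n^i)_{0\leq i<p^n}$. These basis vectors have norms in $(\rho,1]$, and they differ from $(q^{i/p^n})_i$ by a matrix in $GL_{p^n}(\Z)$. So the absolute value and the supremum norm satisfy $\rho\|x\|\leq|x|\leq\|x\|$, independently of $n$. Passing to the completed union proves (2).
\end{proof}

\section{Deperfection}

Let $L$, $A_0$ and $R$ be as in Theorem \ref{thm:A}. Choose an affinoid $L$-algebra $R_0$ over which $A_0$ is relatively discrete and finitely generated. Then $A_0=\varinjlim_dF_d$ for an increasing sequence of finitely generated $R_0$-submodules, each with its canonical Banach topology. We need a refinement of \cite[Lemma 3.40]{Mik24}.

\begin{lemma}\label{lem:embed}
There is an injection of $A_0$ into a Banach $R_0$-algebra $A_0'$ in which every $F_d$ is closed.
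\end{lemma}
\begin{proof}
It suffices to embed the underlying ring of $A_0$ so that all finitely generated $R_0$-submodules are closed. Submodules of finite $R_0$-modules are closed. So, using a primary decomposition of the zero ideal and taking a finite product, we may assume that all zero divisors of $A_0$ are nilpotent. We may also assume $R_0\subset A_0$.

Choose a Tate algebra $\mathcal{T}\subset R_0$ over which $R_0$ is finite. In a finite set of generators of the $\mathcal{T}$-algebra $A_0$, choose a maximal subset $x=(x_1,\dots,x_m)$ that is algebraically independent over $\mathcal{T}$. Let $Q$ be the fraction field of $\mathcal{T}[x]$, and let $\hat Q$ be its completion for the Gauss norm. Then $A_0$ is torsion-free over $\mathcal{T}[x]$, and $A_0\otimes_{\mathcal{T}[x]}Q\cong Q^s$ is finite-dimensional.

Let $A_0'$ be the finite $\hat Q$-algebra obtained from this by extension of scalars. A finitely generated $R_0$-submodule of $A_0$ lies in $h^{-1}(\mathcal{T}[x]_{\deg\leq e})^s$ for some non-zero $h\in\mathcal{T}[x]$ and some $e$. This finite free $\mathcal{T}$-module is closed in $\hat Q^s$, because the Gauss norm is multiplicative. Its submodules are therefore closed as well.
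\end{proof}

\begin{theorem}\label{thm:main}
The algebra $A=R\otimes_LA_0$ admits deperfection.
\end{theorem}
\begin{proof}
Put $A'=R\otimes_LA_0'$. This is a Banach algebra, so it admits deperfection. The map $A\to A'$ is injective by flatness.

\textit{Step 1: full faithfulness.} Using internal homs, it is enough to show the following. If $N\in\VB^\Gamma(B^I_{K,n,A})$, then every invariant element $v$ of $\tilde N=\tilde B\otimes_{B_n}N$ lies in $B_m\otimes_{B_n}N$ for some $m\geq n$. By the Banach case, the image of $v$ in $\tilde N\otimes_AA'$ is fixed by $\pi_m\otimes1$ for some $m$. The map $\tilde N\to\tilde N\otimes_AA'$ is injective by flatness. Hence $v$ is fixed by $\pi_m\otimes1$, as required.

\textit{Step 2: an exhaustion by closed stable submodules.} Let $M\in\VB^\Gamma(\tilde B^I_{K_\infty,A})$. By the Banach case, $M\otimes_AA'$ descends to $B^I_{K,n_0,A'}$ for some $n_0$. Transporting $M$ along $\varphi^{n_0}$ to the interval $I/p^{n_0}$, we may assume $n_0=0$. Thus
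$$M\otimes_AA'=\tilde P$$
for a finite projective $B^I_{K,A'}$-module $P$ with a semilinear $\Gamma$-action.

Give $P$ the quotient norm defined by finitely many generators over $B\otimes A'$. By \eqref{eq:gauss} and the continuity of the orbits of these generators, the norm of $\gamma-1$ on $P$ tends to $0$ as $\gamma\to1$. So $P$ has finite level for the equivalent norm $\sup_\gamma\|\gamma v\|$. By Lemma \ref{lem:gauss} (1), we can fix $n$ such that $P$ and all the fields $E_{L'}$ have level $\leq n$.

The ring $\tilde B^I_{K_\infty}$ is finite free over $\tilde B$. Hence Lemma \ref{lem:vb} (1) gives a split injection $M\to\tilde B\otimes A\otimes V$ of $\tilde B\otimes A$-modules, with $V$ Banach. Inside $\tilde B\otimes A'\otimes V$ we then have $M=\tilde P\cap(\tilde B\otimes A\otimes V)$. By Lemma \ref{lem:embed}, $V_d=(A_0'/F_d)\otimes V$ is a Banach $L$-space. Define
$$M_d=\Ker(\tilde P\to\tilde B\otimes R\otimes_LV_d),\qquad W_d=\bigcap_{\gamma\in\Gamma}\gamma(M_d).$$
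These are closed $\tilde B$-submodules of $\tilde P$, and $M=\varinjlim M_d$ by flatness.

The orbit map $\Gamma\to M$ of any element factors through some $M_d$, so every element of $M$ lies in some $W_d$. By Baire's theorem, each $M_d$ is contained in some $W_{d'}$. Therefore
\begin{equation}\label{eq:exhaust}
M=\varinjlim_dW_d
\end{equation}
as solid modules. We will show that every $W_d$ is $n$-homogeneous.

\textit{Step 3: specialization to Gauss points.} Choose homomorphisms $R\to R_\alpha$ that separate the elements of $R$, with $R_\alpha$ affinoid over a complete extension $L_\alpha$ of $L$. Put
$$S_\alpha=E_{L_\alpha}\otimes_{L_\alpha}R_\alpha,\qquad D_\alpha=S_\alpha\otimes_LR_0.$$
These are Banach $B\otimes R$-algebras of level $\leq n$. Let $M_\alpha$ and $P_\alpha$ be obtained from $M$ and $P$ by applying $-\otimes_{B\otimes R}S_\alpha$.

The module $P_\alpha$ is finite projective over $S_\alpha\otimes_LA_0'$. It agrees with the completed tensor product of $P$ and $S_\alpha$ over $B\otimes R$, because this is so when $P$ is replaced by a finite free $B\otimes A'$-module. We give it the projective tensor norm. From
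$$(\gamma_n-1)(v\otimes s)=(\gamma_nv-v)\otimes\gamma_ns+v\otimes(\gamma_ns-s),$$
we see that $P_\alpha$ has level $\leq n$ for every $\alpha$. Define
$$M_{\alpha,d}=\Ker(\tilde P_\alpha\to\tilde S_\alpha\otimes_LV_d),\qquad W_{\alpha,d}=\bigcap_{\gamma\in\Gamma}\gamma(M_{\alpha,d}).$$
These are closed $\tilde D_\alpha$-submodules of $\tilde P_\alpha$. As in Step 2, they are contained in $M_\alpha$.

We claim that the maps $\tilde B\otimes R\otimes_LV_d\to\tilde S_\alpha\otimes_LV_d$ separate elements. By flatness we may replace $V_d$ with a closed subspace of countable type, hence with $L\otimes V'$ for a Banach $\Qp$-space $V'$. Expanding in a topological basis of $\tilde B\otimes V'$ shows that the maps $\tilde B\otimes R\otimes V'\to\tilde B\otimes R_\alpha\otimes V'$ separate elements. The claim now follows from Lemma \ref{lem:gauss} (3).

Thus $M_d$ is the intersection of the preimages of the $M_{\alpha,d}$ under the equivariant maps $j_\alpha\colon\tilde P\to\tilde P_\alpha$. Consequently
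\begin{equation}\label{eq:inter}
W_d=\bigcap_\alpha j_\alpha^{-1}(W_{\alpha,d}).
\end{equation}

\textit{Step 4: homogeneity.} By Lemma \ref{lem:gauss} (2),
$$\tilde D_\alpha=\tilde E_{L_\alpha}\otimes_{L_\alpha}(R_\alpha\otimes_LR_0)$$
is an affinoid algebra over a field, so it is noetherian. The module $M_\alpha$ is a vector bundle over $(B_K^I\otimes_B\tilde S_\alpha)\otimes_LA_0$, which is a relatively discrete and finitely generated $\tilde D_\alpha$-algebra. By Lemma \ref{lem:vb} (2), $M_\alpha$ is finite projective. Its underlying $\tilde D_\alpha$-module is therefore countably generated.

By noetherianity, the Banach module $W_{\alpha,d}$ is the union of a sequence of finitely generated submodules. A continuous linear map of Banach spaces is either surjective or has meagre image. So one of these submodules equals $W_{\alpha,d}$. Lemma \ref{lem:TS} and Lemma \ref{lem:level} (2) now show that $W_{\alpha,d}$ is $n$-homogeneous. Since $n$ does not depend on $\alpha$, \eqref{eq:inter} shows that $W_d$ is $n$-homogeneous.

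\textit{Step 5: essential surjectivity.} Put $N=M\cap P_n=\varinjlim_d(W_d\cap P_n)$. This is a $\Gamma$-stable $B^I_{K,n,A}$-submodule of $M$. By Step 4 and \eqref{eq:exhaust}, we have $\tilde B\otimes_{B_n}N=M$. The map $B^I_{K,n,A}\to\tilde B^I_{K_\infty,A}$ is faithfully flat, since as a module the target is the tensor product of the source with a non-zero Banach space. So $N$ is a vector bundle by Lemma \ref{lem:vb} (3), and $B_\infty\otimes_{B_n}N$ is the required descent.
\end{proof}

\begin{corollary}\label{cor:field}
Let $A$ be a relatively discrete algebra over an affinoid $L$-algebra. Then $(4)\to(3)\to(2)\to(1)$ are equivalences, and all objects of these categories consist of finite projective modules.
\end{corollary}
\begin{proof}
The algebra $A$ is a filtered colimit of algebraic-affinoid $L_\square$-algebras. The first claim follows from Theorem \ref{thm:main} and Proposition \ref{prop:formal}. The ring $B^I_{K,A}$ is relatively discrete over an affinoid $L$-algebra. So the second claim holds for (4) by Lemma \ref{lem:vb} (2), and for the other categories by base change.
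\end{proof}

\section{Counterexamples}

The arguments in this section apply both to finite projective modules and to vector bundles.

\subsection{A localization of a perfectoid algebra}

\begin{theorem}\label{thm:loc}
Let $R$ be the perfectoid algebra of convergent sequences in $\Cp$, and let $f=(p^n)_{n\geq1}$. For $A=R[1/f]$, the functor $(3)\to(1)$ is not an equivalence.
\end{theorem}
\begin{proof}
For each $n$, choose a character $\eta_n$ of $\Gamma$ of finite order which is non-trivial on $\Gal(K_\infty/K(\zeta_{p^n}))$. Let $L_n\subset\Cp$ be the field generated over $\Qp$ by its values. By Tate's Euler characteristic formula, there is a cocycle $c_n\colon G_K\to\mathcal{O}_{L_n}(\eta_n)$ whose class in $H^1(G_K,L_n(\eta_n))$ is non-zero.

Put $\eta=(\eta_n)_n$ and $c=(c_n)_n$. The maps $f\eta,fc\colon G_K\to R$ are continuous, since their components tend to zero uniformly. So $\eta$ is a continuous character with values in $A$, and $c$ is a continuous cocycle with values in $A(\eta)$. They define an extension of free $(\varphi,G_K)$-modules
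$$0\to\tilde B_{\bar K,A}(\eta)\to M\to\tilde B_{\bar K,A}\to0.$$

Suppose that $(3)\to(1)$ is an equivalence. Then this sequence comes from a sequence $0\to B_{K,\infty,A}(\eta)\to N\to B_{K,\infty,A}\to0$, which is exact by faithful flatness. Take $I=[p^{-l},p^{-l}]$ with $l\gg0$, and lift $1$ to $N^I$. We find that $c$ is cohomologous in $\tilde B^I_{\bar K,A}(\eta)$ to a cocycle of $\Gamma$ with values in $B^I_{K,m,A}(\eta)$, for some $m$.

Fontaine's map gives an equivariant homomorphism $\theta\circ\varphi^{-l}\colon\tilde B^I_{\bar K}\to\Cp$, which sends $q$ to $\zeta_{p^l}$. Hence the image $K'$ of $B^I_{K,m}$ is a finite extension of $\Qp$. Choose $n$ such that $\Gal(K_\infty/K(\zeta_{p^n}))$ acts trivially on $K'$. Apply $\theta\circ\varphi^{-l}$ to the period ring. To the coefficients, apply the $n$-th projection $A\to\Cp$ followed by a continuous $L_n$-linear retraction $\Cp\to L_n$. It follows that $c_n$ is cohomologous in $\Cp\otimes L_n(\eta_n)$ to a cocycle of $\Gamma$ with values in $K'\otimes L_n(\eta_n)$. This cocycle is a coboundary, because $\Gamma$ is abelian and one of its elements acts by a scalar different from $1$.

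Thus the extension of $L_n$ by $L_n(\eta_n)$ defined by $c_n$ is $\Cp$-admissible. By Sen's theorem \cite{Sen80}, the inertia group $I_K$ acts on it through a finite quotient. So the class of $c_n$ vanishes on $I_K$, and it comes from $H^1(G_K/I_K,L_n(\eta_n)^{I_K})$. This group is zero since $\eta_n\neq1$, a contradiction.
\end{proof}

\subsection{A polynomial ring}
We now write $\tilde B^I$ for $\tilde B$. The space $X^I=\Spa(\tilde B^I\otimes\Cp)$ is an affinoid perfectoid annulus, namely the limit of the annuli $\Spa(B_n\otimes\Cp)$. Its $\Cp$-points separate functions, because they do so isometrically at each finite stage. Hence they also separate the elements of $\tilde B^I\otimes V$ for any Banach $\Cp$-space $V$.

A point $y$ with values in a complete algebraically closed field $C$ gives an element $q^\flat(y)=(q^{1/p^n}(y))_n\neq1$ of the $\Qp$-vector space $1+\mathfrak{m}_{C^\flat}$. We define an equivalence relation by
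$$y\sim y'\iff q^\flat(y')\in q^\flat(y)^{\Qp}.$$
In particular, $y\circ\gamma\sim y$ and $y\circ\varphi\sim y$.

We use two facts on affinoid perfectoid spaces.
\begin{itemize}
\item[(P1)] A Zariski closed subset is affinoid perfectoid, and every function on it extends to the ambient space. Zariski closed subsets are preserved by tilting and untilting \cite[Theorem 7.4, Remark 7.5]{BS22}.
\item[(P2)] Functions on finitely many Zariski closed subsets glue to a function on the union if they agree at the geometric points of the overlaps. This holds because $\mathcal{O}$ is a v-sheaf \cite[Theorem 8.7]{Sch17}.
\end{itemize}

\begin{lemma}\label{lem:closed}
The relation $\sim$ is Zariski closed in $X^I\times X^I$.
\end{lemma}
\begin{proof}
Let $q_1^\flat$ and $q_2^\flat$ be the two coordinates on the tilt of $X^I\times X^I$. Since $q_1^\flat-1$ is a topologically nilpotent unit, $\varepsilon\mapsto q_1^\flat$ makes this tilt a space over $\hat{\Qp(\zeta_{p^\infty})}{}^\flat$. Consider the corresponding untilt, and the function $\log((q_2^\flat)^\sharp)$ on it. This function vanishes at a geometric point if and only if $(q_2^\flat)^\sharp$ is a $p$-power root of unity there. That means $q_2^\flat\in\varepsilon^{\Qp}=(q_1^\flat)^{\Qp}$. Now apply (P1).
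\end{proof}

\begin{lemma}\label{lem:phi}
Put $X=X^I$. Let $z\not\sim z'$ be $\Cp$-points of $X$, and let $s\geq2$. There is a symmetric function $\phi$ on $X^s$ with the following properties.
\begin{enumerate}
\item For $y\sim y'$ and $w\in X^{s-2}$, we have $2\phi(y,y',w)=\phi(y,y,w)+\phi(y',y',w)$.
\item On $\{z,z'\}^s$, it equals $1$ where exactly one coordinate is $z'$, and $0$ elsewhere.
\end{enumerate}
\end{lemma}
\begin{proof}
For a partition $\Pi$ of $\{1,\dots,s\}$, let $X_\Pi\subset X^s$ be the locus where coordinates in the same block are equivalent. Let $Z_k$ be the union of the $X_\Pi$ over the partitions with $k$ blocks. It is the locus where the coordinates fall into at most $k$ equivalence classes. All these sets are Zariski closed by Lemma \ref{lem:closed}.

For a function $\psi$ on $X^s$, let $(\Av_\Pi\psi)(y)$ be the average of $\psi(y_{\sigma(1)},\dots,y_{\sigma(s)})$. Here $\sigma$ runs over the maps that send each block to a single element of that block. If $\Pi'$ refines $\Pi$, then
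\begin{equation}\label{eq:av}
\Av_{\Pi'}\Av_\Pi=\Av_\Pi.
\end{equation}
Indeed, a uniformly chosen element of a block of $\Pi$ stays uniformly distributed when it is replaced by a uniformly chosen element of its block in $\Pi'$.

We construct symmetric functions $\phi_1,\dots,\phi_s$ such that
\begin{equation}\label{eq:bal}
\phi_k=\Av_\Pi\phi_k\quad\text{on }X_\Pi\cap Z_k,\text{ for every }\Pi.
\end{equation}
Note that the averaging in \eqref{eq:bal} does not change the equivalence class of any coordinate. So this condition only involves $\phi_k|_{Z_k}$. By (P1) and (P2), there is a symmetric $\phi_1$ which vanishes on $Z_1$ and satisfies (2).

Suppose that $\phi_{k-1}$ is given. For each $\Pi$ with $k$ blocks, take the function $\Av_\Pi\phi_{k-1}$ on $X_\Pi$. Two different such loci meet inside $Z_{k-1}$, where both functions equal $\phi_{k-1}$. So these functions glue to a symmetric function on $Z_k$. Extend it to $X^s$ and symmetrize to obtain $\phi_k$. It agrees with $\phi_{k-1}$ on $Z_{k-1}$, so \eqref{eq:bal} holds there.

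Now let $y\in Z_k\setminus Z_{k-1}$, and let $\Pi$ be its partition into equivalence classes. If $y\in X_{\Pi'}$, then $\Pi'$ refines $\Pi$. By \eqref{eq:av},
$$(\Av_{\Pi'}\phi_k)(y)=(\Av_{\Pi'}\Av_\Pi\phi_{k-1})(y)=\phi_k(y).$$
This proves \eqref{eq:bal}. The values on $\{z,z'\}^s$ never change, since there equivalent coordinates are equal.

Take $\phi=\phi_s$. Since $Z_s=X^s$, property (1) is \eqref{eq:bal} for the partition $\{1,2\},\{3\},\dots,\{s\}$.
\end{proof}

The next construction is a Banach version of Macaulay's inverse systems.

\begin{lemma}\label{lem:nil}
For $I$, $z$, $z'$ and $s$ as above, there are a Banach $\Cp$-algebra $R_s$ and a nilpotent element $a\in\tilde B^I\otimes R_s$ such that
$$(a(y)-a(y'))^2=0\ \text{ for all $\Cp$-points }y\sim y',\qquad(a(z)-a(z'))^s\neq0.$$
\end{lemma}
\begin{proof}
Choose an isomorphism of $\tilde B^I$ with $c_0(\mathbb{N},\Qp)$, and let $(b_j)$ be the corresponding basis. Write $\phi=\sum\phi_{j_1\dots j_s}b_{j_1}\otimes\dots\otimes b_{j_s}$. Choose non-zero $c_j\in\Cp$ tending to $0$ such that $|c_j|^s$ bounds every coefficient in which the index $j$ occurs.

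On the Tate algebra $\Cp\langle t_j:j\in\mathbb{N}\rangle$, define a bounded linear form $\ell$ by
$$\ell(t_{j_1}\cdots t_{j_s})=\phi_{j_1\dots j_s}/(c_{j_1}\cdots c_{j_s}),$$
and by zero on monomials of other degrees. The elements $h$ with $\ell(hh')=0$ for all $h'$ form a closed ideal. Let $R_s$ be the quotient by this ideal, and put $a=\sum_jb_j\otimes c_jt_j$. Then $a^{s+1}=0$ and
$$\ell(a(y_1)\cdots a(y_s))=\phi(y_1,\dots,y_s).$$

By Lemma \ref{lem:phi} (2), $\ell((a(z)-a(z'))^s)=-s\neq0$. Let $y\sim y'$ and $\xi=a(y)-a(y')$. By Lemma \ref{lem:phi} (1), $\ell(\xi^2a(w_3)\cdots a(w_s))=0$ for all $w_3,\dots,w_s$. Comparing coefficients gives $\ell(\xi^2t_{j_3}\cdots t_{j_s})=0$. For monomials of other degrees the vanishing is automatic. Hence $\xi^2=0$ in $R_s$.
\end{proof}

\begin{theorem}\label{thm:poly}
There are a Banach $\Cp$-algebra $R$ and a free $(\varphi,\Gamma)$-module of rank $1$ over $\tilde B_{K_\infty,R[T]}$ which does not descend to $B_{K,\infty,R[T]}$. For $K=\Qp$, it is not of character type.
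\end{theorem}
\begin{proof}
Fix $l\gg0$ and put $I_s=[p^{-l-s},p^{-l}]$. Choose a $\Cp$-point $z$ of $X^{I_0}$ such that $q(z)$ is not a root of unity. Define $z_n$ by $q^\flat(z_n)=q^\flat(z)\varepsilon^{p^n}$. Then $z$ and $z_n$ agree on $B_n$. Moreover $z\not\sim z_n$, because $q^\flat(z)\notin\varepsilon^{\Qp}$.

Choose a sequence $(n(s))_{s\geq2}$ that takes every value in $\mathbb{N}$ infinitely often. Apply Lemma \ref{lem:nil} to $I_s$, $z$, $z_{n(s)}$ and $s$. We obtain $a_s\in\tilde B^{I_s}\otimes R_s$, which we rescale so that $\|a_s\|\leq|p|^s$. Let $R$ be the Banach algebra of bounded families in $\prod_{s\geq2}R_s$. Put $A=R[T]$ and $A'=R\langle T\rangle$. For $I\subset(0,p^{-l}]$, define
$$a^I=\sum_{s:\,I\subset I_s}a_s|_I\in\tilde B^I\otimes R,\qquad u^I=\exp(Ta^I)\in(\tilde B^I\otimes A')^\times,$$
and set
$$M^I=\tilde B^I_{K_\infty,A}\cdot u^I\subset\tilde B^I_{K_\infty,A'}.$$

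We check that the structure maps of $\tilde B_{K_\infty,A'}$ make $M$ a $(\varphi,\Gamma)$-module. For $\gamma\in\Gamma$, the element $(\gamma a^I-a^I)^2$ vanishes at all $\Cp$-points, so it is zero. Therefore
$$\gamma(u^I)=\big(1+T(\gamma a^I-a^I)\big)u^I,$$
which defines a continuous action on $M^I$. For the same reason, the $s$-th component of $\varphi(a^I)-a^{I/p}$ has square zero as soon as $I_s$ contains $I$ and $I/p$. The finitely many other components are nilpotent. Likewise, for $I'\subset I$, the element $a^I|_{I'}-a^{I'}$ has finitely many non-zero components, and they are nilpotent. Hence $\varphi(u^I)/u^{I/p}$ and $u^I|_{I'}/u^{I'}$ are invertible polynomials in $T$, as required.

Suppose that $M$ descends. Using $\Phi$, we can then write $M^{I_0}=\tilde B^{I_0}\otimes_{B_n}N$ with $N\in\VB^\Gamma(B^{I_0}_{K,n,A})$. The module $M^{I_0}\otimes_AA'$ is the trivial module $\tilde B^{I_0}_{K_\infty,A'}$, and $A'$ admits deperfection. So, after enlarging $n$, we have $N\subset B^{I_0}_{K,n,A'}$.

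Extend $z$ and $z_n$ to $\Cp$-points of $\tilde B^{I_0}_{K_\infty}=\tilde B^{I_0}\otimes_{B_n}B^{I_0}_{K,n}$ that agree on $B^{I_0}_{K,n}$. The two resulting $A'$-linear evaluation maps $\tilde B^{I_0}_{K_\infty,A'}\to A'$ agree on $N$. Under each of them, $M^{I_0}$ has the same image as $N$, because $\tilde B^{I_0}$ is sent into $\Cp\subset A$. Hence $A\,u^{I_0}(z)=A\,u^{I_0}(z_n)$.

It follows that $\exp\big(T(a^{I_0}(z)-a^{I_0}(z_n))\big)$ is a polynomial in $T$. In other words, $a^{I_0}(z)-a^{I_0}(z_n)$ is nilpotent. But its $s$-th power is non-zero for each of the infinitely many $s$ with $n(s)=n$. This is a contradiction.

Finally, let $K=\Qp$. The module attached to a character $\delta\colon\Qp^\times\to A^\times$ has a basis on which $\Phi$ and $\Gamma$ act through values of $\delta$. So it descends to $B_{K,A}$, as do its twists by line bundles over $A$. Hence $M$ is not of character type.
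\end{proof}

\end{document}
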